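\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\val}{\mathit{val}}
\newcommand{\bval}{\mathit{bval}}
\newcommand{\load}{\mathit{load}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Strategies in Fully Connected\\ and Planar Patrolling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial patrolling game, a defender walks through a graph and must reach a target $u$ within $d(u)$ steps of the start of an attack on it. The attacker knows her strategy and watches her moves. Br\'azdil, Hlin\v{e}n\'y, Ku\v{c}era, \v{R}eh\'ak and Abaffy solved the fully connected case under a divisibility condition. For equal attack lengths, they conjectured that a construction resembling Euclid's algorithm is always optimal.

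We give an efficient polynomial-time approximation scheme for \emph{all} fully connected patrolling problems. For every fixed $\eps>0$, it computes a strategy achieving a $(1-\eps)$ fraction of the Stackelberg value in polynomial time, even when the attack lengths and the numbers of targets are written in binary. There is no fully polynomial scheme unless $\mathbf{P}=\mathbf{NP}$.

For $n$ targets with a common attack length $d\le n$, we construct an explicit strategy of value at least $(d-1)/n$. An attacker who sees nothing can already hold the defender to $d/n$, so unlimited observation is worth at most one time step. This disproves the conjecture, and the order of the loss is in general optimal. For unequal attack lengths, we show that the known upper bound on the value, capped at $1$, is asymptotically exact as the shortest attack length grows.

Finally, we extend compositional synthesis to undirected planar environments with a common attack length. If this length is large compared with the diameter, observation changes the value only by a factor $1-o(1)$.
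\end{abstract}

\section{Introduction}

A patrol that can be watched has to satisfy two conflicting requirements. It should be regular, because a second visit to a target during one attack is wasted. It should also be unpredictable, because an attacker who learns that a target will be skipped attacks that target. This paper measures the cost of this conflict and shows how to compute nearly optimal patrols.

We use the model of Br\'azdil et al.~\cite{BHKRA}. A \emph{patrolling problem} consists of a finite set $U$ of nodes, targets $T\subseteq U$, an initial node $\hat u$, an environment $E\subseteq U\times U$, and attack lengths $d:T\to\Nset$. The defender traverses one edge per step. Her strategy $\sigma$ selects the next node at random, depending on the history. The attacker knows $\sigma$, sees the history, and may attack once. An attack on $u$ is detected if $u$ is among the next $d(u)$ visited nodes. The number $\val(\sigma)$ is the infimum, over the attacker's strategies, of the probability that there is no undetected attack. The \emph{Stackelberg value} is $\val=\sup_\sigma\val(\sigma)$.

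A problem is \emph{fully connected} if $E=U\times U$ and $T=U$. This case describes a guard switching between cameras, or a server inspecting its clients~\cite{BHKRA,BKR}. It is specified by the \emph{signature} $S$, where $S(k)$ counts the targets with attack length $k$. We write $\|S\|$ for the size of $S$ in binary, and put
\[
 n=|U|,\qquad \rho=\Big(\sum_k S(k)/k\Big)^{-1}.
\]
It is shown in~\cite{BHKRA} that $\val\le\rho$, with equality if $S$ is \emph{well formed}, that is, if $k$ divides $S(k)$ for all $k$. The strategies constructed there for fully connected problems are \emph{modular}: the moves are independent, and their distributions depend periodically on time. For equal attack lengths, the construction follows Euclid's algorithm and is conjectured to be optimal. For general signatures, the method of~\cite{BHKRA} that guarantees $\eps$-optimality takes time exponential in $n$ and in the attack lengths, and so doubly exponential in $\|S\|$.

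\medskip\noindent
\textbf{A simple example.}
Take $3m$ targets with attack length $2m$. Then $\rho=2/3$, while the algorithm of~\cite{BHKRA} achieves $(\sqrt5-1)/2\approx0.618$ for every $m$. Now let the defender split the targets into triples and go through the triples cyclically, visiting a fresh random pair in each. The attacker does learn which target was skipped, but by then the next turn of that triple is less than one round away. Any $2m+1$ consecutive steps contain a complete fresh turn of every triple. So with one additional step the defender achieves $2/3$. We shall see that one additional step suffices for all $n$ and $d$.

\medskip\noindent
\textbf{Our contribution.}
The first four results concern fully connected problems.
\begin{itemize}
\item[\textbf{A.}] If all attack lengths equal $d\le n$, then
$(d-1)/n\le\val\le d/n$.
Hence the conjecture of~\cite{BHKRA} is false. We have $\val=d/n$ iff $d$ divides $n$. If $n\to\infty$ and $d/n\to\alpha\in(0,1)$ with $1/\alpha\notin\Nset$, then $d/n-\val=\Theta(1/n)$.
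\item[\textbf{B.}] For every signature, $\val\ge(1-O(d_{\min}^{-1/2}))\min\{1,\rho\}$, where $d_{\min}$ is the shortest attack length.
\item[\textbf{C.}] For every signature, a strategy of value at least $(1-\eps)\val$ is computable in time $f(\eps)\cdot\poly(\|S\|)$.
\item[\textbf{D.}] Unless $\mathbf{P}=\mathbf{NP}$, the value cannot be approximated within a factor $1-\eps$ in time polynomial in $\|S\|$ and $1/\eps$.
\item[\textbf{E.}] Consider an undirected planar environment of diameter $\Delta$, with any set of targets and a common attack length $d$. As $\Delta/d\to0$, the value is within a factor $1-o(1)$ of the value against an attacker who sees nothing and must attack at a known time.
\end{itemize}

\noindent\emph{Comments on \textbf{A}.}
The defender keeps the targets in a queue, each with the probability of being visited on its next turn. She rounds these probabilities to $0$ or $1$ by a martingale, in a variant of pivotal sampling~\cite{DT,Sri}. A target whose probability falls to $0$ immediately rejoins the queue, so its next chance is arranged at the moment the attacker learns that it is skipped. The failure of the conjecture is not a defect of one algorithm. In the example above, \emph{every} modular strategy has value below $0.64$, whereas $\val\to2/3$.

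\smallskip\noindent\emph{Comments on \textbf{B}.}
The composition principle of~\cite{BHKRA,BKR} is restricted to modular strategies. We compose arbitrary strategies by giving each its own clock and interleaving the clocks with earliest-deadline-first scheduling~\cite{LL,BCPV}.

\smallskip\noindent\emph{Comments on \textbf{C} and \textbf{D}.}
Detecting every attack with certainty is the \emph{pinwheel scheduling} problem. Kleinberg and Mishra~\cite{KM} recently gave an approximation scheme for it that stretches the deadlines by $1+\eps$. We borrow their division into three scales, which they trace to~\cite{IK}. Their algorithm enumerates periodic schedules. We have to compete with randomized strategies of unbounded memory, after every history, and with the deadlines unchanged. For this we use random restarts to turn a long-run frequency into a condition on bounded windows. The characteristics introduced in~\cite{BHKRA} can then handle that condition. Our algorithm also allows a different detection probability to be requested for each target. Result~\textbf{D} combines a gap lemma with the strong \textbf{NP}-hardness of pinwheel scheduling~\cite{KLS}.

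\smallskip\noindent\emph{Comments on \textbf{E}.}
Extending compositional synthesis to further classes of games is posed as an open problem in~\cite{BHKRA}. We divide a planar environment into regions by short separators~\cite{LT} and randomize independently in each region. Walks are patched along the separators, as in approximation schemes for the planar travelling salesman problem~\cite{GKP}.

\medskip\noindent
\textbf{Related work.}
The conjecture holds for $d=2$, by a result of Lamser reported in~\cite{BHKRA}. Modular strategies for several patrollers, weighted targets and imperfect detection are constructed and evaluated in~\cite{BKR}. Duan, Paccagnan and Bullo~\cite{DPB} study Markov chain strategies. On complete graphs they attain $d/n$ when $d$ divides $n$, and a $1-1/e$ fraction of it in general. John et al.~\cite{John} give suboptimality bounds for unequal attack lengths. We know of no earlier polynomial-time approximation scheme for the value, even with equal attack lengths. For general graphs, finite-memory strategies can be improved by gradient methods~\cite{Regstar}, without an approximation guarantee. Patrolling against an attacker who cannot see the defender was studied by Alpern, Morton and Papadaki~\cite{AMP}. Lin~\cite{Lin} showed that observation does not help the attacker in a different model, where patrollers are dispatched along a perimeter at a bounded rate.

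\section{The results}

Except in Section~\ref{sec-planar} and Appendix~\ref{app-planar}, all problems are fully connected. It is convenient to allow idle steps and individual detection probabilities.

\begin{definition}
A \emph{patrol} is a sequence $X_1,X_2,\ldots$ of random variables with values in $U\cup\{*\}$, adapted to a filtration $(\F_t)_{t\ge0}$. A step with value $*$ is \emph{idle}. The patrol \emph{meets} a \emph{demand} $q:U\to[0,1]$ if, for all $u\in U$ and $t\ge0$, almost surely
\[
 \Prob\big(u\in\{X_{t+1},\ldots,X_{t+d(u)}\}\mid\F_t\big)\ \ge\ q(u).
\]
A demand is \emph{feasible} if some patrol meets it. The \emph{load} of $A\subseteq U$ is $\load(A)=\sum_{u\in A}q(u)/d(u)$.
\end{definition}

The value is the largest feasible constant demand, and every feasible demand has $\load(U)\le1$; see Appendix~\ref{app-defs}.

\subsection{Solving patrolling problems with equal attack lengths}

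When all attack lengths equal $d$, feasibility requires $\sum_u q(u)\le d$. This condition is almost sufficient. We write $q_{\max}$ and $q_{\min}$ for the extreme values of $q$.

\begin{theorem}\label{thm-queue}
Let all attack lengths equal $d$. Every demand with
\[
 \sum_{u\in U}q(u)+(q_{\max}-q_{\min})\ \le\ d-1
\]
is feasible. In particular, $(d-1)/n\le\val\le d/n$ whenever $d\le n$.
\end{theorem}

The strategy and its analysis are in Appendix~\ref{app-queue}.

\begin{corollary}
Let $n=3m$ and $d=2m$. The algorithm of~\cite[Section~2.4]{BHKRA} is not optimal for any $m\ge7$. Every modular strategy has value below $0.64$, while $\val\ge 2/3-1/(3m)$.
\end{corollary}
\begin{proof}
That algorithm combines a cycle through $2m$ nodes, with weight $\kappa$, and a cycle through the other $m$ nodes, with weight $1-\kappa$, where $\kappa=1-\kappa^2$. Its value is $\kappa$. For $m\ge7$, Theorem~\ref{thm-queue} gives $\val\ge13/21$. This exceeds $\kappa$, since $13/21+(13/21)^2=442/441$.

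Suppose a modular strategy has value at least $0.64$. Let $p_t(u)$ be the probability of visiting $u$ in step $t$, and let $s(u)=\sum_{t\le d}p_t(u)$. Then $s(u)\ge0.64$ for all $u$. At least $m$ nodes have $p_t(u)\le1/2$ for all $t\le d$. As $1-p\ge4^{-p}$ on $[0,1/2]$, each of them satisfies
$0.36\ge\prod_{t\le d}(1-p_t(u))\ge4^{-s(u)}$, so $s(u)>0.73$. Thus $2m=\sum_u s(u)>2.01m$, a contradiction.
\end{proof}

Conversely, observation is usually worth a constant fraction of a step.

\begin{theorem}\label{thm-attacker}
Let all attack lengths equal $d\le n$. Put $v=\val$ and $\gamma=\min_{j\in\mathbb{Z}}|1-jv|$. Then
\[
 v\ \le\ \frac dn-\frac{v\gamma^2}{72\,n}.
\]
\end{theorem}

The proof, in Appendix~\ref{app-attacker}, shows that a nearly lossless patrol must use transition probabilities close to $0$ or $v$. If $v=d/n$, the theorem gives $\gamma=0$, so $d$ divides $n$. The converse is the well-formed case of~\cite{BHKRA}. In the limit described in~\textbf{A}, Theorem~\ref{thm-queue} gives $v\to\alpha$, so $v\gamma^2$ has a positive limit. This proves~\textbf{A}.

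\subsection{The Stackelberg value for long attack lengths}

\begin{theorem}\label{thm-long}
Let $s\ge7$ be an integer, and let all attack lengths be at least $s^2$. Then every demand with $\load(U)\le1-7/s$ is feasible. In particular,
\[
 \min\{1,(1-7/s)\rho\}\ \le\ \val\ \le\ \min\{1,\rho\}.
\]
\end{theorem}

We round the attack lengths down to squares and compose the strategies of Theorem~\ref{thm-queue}; see Appendix~\ref{app-long}. The special case $q\equiv1$ is, up to the constant, the pinwheel density bound of G\k{a}sieniec et al.~\cite{Gas}.

\subsection{An approximation scheme for arbitrary signatures}

We represent strategies by programs that may draw a uniformly random integer from a given range. Below, $f$ denotes a function of the form $f(\eps)=2^{2^{\poly(1/\eps)}}$.

\begin{theorem}\label{thm-ptas}
Given a signature $S$ and a rational $\eps\in(0,1)$, one can compute in time $f(\eps)\cdot\poly(\|S\|)$ a strategy $\sigma$ and a rational number $V$ such that
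\[
 (1-\eps)\val\ \le\ V\ \le\ \val(\sigma).
\]
The memory of the program for $\sigma$, and its time per move, obey the same bound.
\end{theorem}

This follows from a statement about demands. Its input $I$ is a list of triples in binary, each giving an attack length, a rational demand, and the number of nodes of that type.

\begin{proposition}\label{prop-demand}
Let $1/\eps\ge20$ be an integer, and let $q(u)\ge\eps$ for all $u$. In time $f(\eps)\cdot\poly(\|I\|)$ one can either correctly report that $q$ is infeasible, or compute a program for a patrol meeting $(1-13\eps)q$. Its memory and time per move obey the same bound.
\end{proposition}
\begin{proof}[Proof Sketch]
Some wide range of attack lengths carries little load, and its nodes can be served by independent sampling. Below this range there are boundedly many nodes. A finite search finds a patrol for them that is idle often enough after every history. The nodes above the range are served in the idle steps. Full proofs of the proposition and the theorem are in Appendix~\ref{app-ptas}.
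\end{proof}

\subsection{A lower complexity bound}

A \emph{pinwheel schedule} is an infinite sequence of nodes in which each $u$ occurs among any $d(u)$ consecutive entries. Let $\hat d=\max_u d(u)$.

\begin{theorem}\label{thm-hard}
If a pinwheel schedule exists, then $\val=1$. Otherwise $\val<1-1/(4n\hat d)$. Consequently, unless $\mathbf{P}=\mathbf{NP}$, no algorithm computes a number in $[(1-\eps)\val,\val]$ in time polynomial in $n$, $\hat d$ and $1/\eps$.
\end{theorem}

The proof is in Appendix~\ref{app-hard}.

\subsection{Planar environments}\label{sec-planar}

Let $E$ be symmetric, and let the underlying graph be connected and planar, with diameter $\Delta\ge1$. Let all targets have attack length $d$. Define the \emph{blind value}
\[
 \bval=\max_{\omega}\ \min_{u\in T}\ \Prob(\omega\text{ contains }u),
\]
where $\omega$ ranges over all randomly chosen walks with $d$ nodes, with arbitrary distribution and starting node. The attacker can attack at the very beginning, so $\val\le\bval$.

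\begin{theorem}\label{thm-planar}
There is an absolute constant $C$ such that every such problem satisfies
\[
 \big(1-C(\Delta/d)^{1/23}\big)\,\bval\ \le\ \val\ \le\ \bval .
\]
\end{theorem}

The proof is in Appendix~\ref{app-planar}; we have not optimized the exponent. As an example, take the $m\times m$ grid with $m$ even and $T=U$. A random segment of a Hamiltonian cycle shows that $\bval=\min\{1,d/m^2\}$. Hence $\val=(1-o(1))\min\{1,d/m^2\}$ whenever $d/m\to\infty$. Some condition on the diameter is necessary: a cycle of $4d$ targets has $\bval=1/4$ and $\val=0$.

\section{Open problems}

The dependence on $\eps$ in Theorem~\ref{thm-ptas} is doubly exponential, and we do not know whether a single exponential suffices. For equal attack lengths, the loss $d-n\cdot\val$ lies in $[0,1]$, but we cannot determine it exactly, even for $n=d+1$. It would also be interesting to know which non-planar environments satisfy Theorem~\ref{thm-planar}.

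\appendix

\section{Basic properties of patrols}\label{app-defs}

When we construct a patrol, $\F_t$ records all random choices made in its first $t$ steps. By the tower property, a patrol that meets $q$ still does so when $\F_t$ is replaced by the \emph{natural} filtration, generated by $X_1,\ldots,X_t$. Idle steps can always be replaced by visits to $\hat u$. The following facts are essentially in~\cite{BHKRA}.

\begin{lemma}\label{lem-basic}
\begin{itemize}
\item[(a)] A patrol meeting a constant demand $v$ yields a strategy of value at least $v$. The constant demand $\val$ is feasible.
\item[(b)] If a patrol meets $q$, then $\liminf_{t}\frac1t\sum_{s\le t}\Prob(X_s\in A)\ge\load(A)$ for all $A\subseteq U$. In particular, $\load(U)\le1$ and $\val\le\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Replace the idle steps and use the conditional distributions of the next move as a strategy. After every history of positive probability, every attack is detected with probability at least $v$.

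For the second claim, take an optimal strategy $\sigma$, which exists by~\cite[Theorem~2.1]{BHKRA}. Suppose that after a history $h$ of positive probability, an attack on $u$ is detected with probability $\val-\xi$, where $\xi>0$. The value of a fully connected problem does not depend on the initial node, so every continuation of $\sigma$ has value at most $\val$. Let the attacker attack $u$ after $h$, and respond almost optimally after all other histories of the same length. This gives $\val(\sigma)\le\val-\xi\Prob(h)$, a contradiction.

(b) The expected number of visits to $u$ in the first $t$ steps is at least $q(u)\lfloor t/d(u)\rfloor$.
\end{proof}

\section{The queue strategy}\label{app-queue}

We prove Theorem~\ref{thm-queue}. Nodes of demand $0$ can be discarded. If $n\le d$, the defender visits all nodes cyclically. So assume $q_{\min}>0$ and $n\ge d+1$. Put $Q=\sum_u q(u)\le d-1$.

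\paragraph{The strategy.}
The defender keeps all nodes in a queue, initially in any order. Each node has a \emph{mass} $w(u)\in[q(u),1]$, initially $q(u)$. Its \emph{gap} is $1-w(u)$ and its \emph{excess} is $w(u)-q(u)$. It is \emph{full} if $w(u)=1$. To \emph{recycle} a node means to move it to the back of the queue and reset its mass to $q(u)$. One step of the patrol is as follows.
\begin{quote}
While the head of the queue is not full, perform a \emph{drop}. Then visit the head and recycle it.
\end{quote}
To define a drop, let $u_1,u_2,\ldots$ be the queue, with gaps $z_1,z_2,\ldots$. Let $k$ be the least index with $z_1+\cdots+z_k\ge1$; we check below that it exists. Put $\beta=z_1+\cdots+z_k-1$. Then $k\ge2$ and $0\le\beta<z_k<1$.
\begin{quote}
Choose $i\le k$ with probability $\pi_i$. Pour the mass of $u_i$ into the other nodes among $u_1,\ldots,u_k$, filling them to $1$ from front to back. Recycle $u_i$ without visiting it.
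\end{quote}
These other nodes have total gap $w(u_i)+\beta$. So the mass fits, and a total gap $\beta$ remains. If $i<k$, all of it remains at $u_k$, because $\beta<z_k$. For the case $i=k$, let $y_j\in[0,z_j]$ be the gap that remains at $u_j$, so that $\sum_{j<k}y_j=\beta$. We set
\[
 \pi_k=\frac{z_k-\beta}{1-\beta},\qquad \pi_j=z_j-\pi_ky_j\quad(j<k).
\]
These numbers are nonnegative, and their sum is $(1+\beta-z_k)+\pi_k(1-\beta)=1$.

Count the dropped node as having mass $0$. Then the expected new gap of $u_j$ is $\pi_j+\pi_ky_j=z_j$ for $j<k$, and that of $u_k$ is $\pi_k+(1-\pi_k)\beta=z_k$. Thus \emph{a drop preserves the expected mass of every node}.

\begin{lemma}\label{lem-excess}
The strategy is well defined, and each step has boundedly many drops. At the end of each step, the total excess is at most $q_{\max}$.
\end{lemma}
\begin{proof}
Mass is poured from front to back, so all nodes ahead of a node with positive excess are full. At the start of a drop the head is not full, and hence only the head can have positive excess. The total gap is then at least $n-Q-1\ge1$, so $k$ exists. After a drop, either the head is full, or its mass exceeds that of the previous head by at least $q_{\min}$. This bounds the number of drops.

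The total excess is initially $0$, and a step without drops does not increase it. In any other step, consider the last drop. Before it, only $u_1$ can have positive excess. If $i\ne1$, the poured mass is $q(u_i)$, and $u_1$ is then visited and recycled. The remaining excess is at most $q(u_i)$. If $i=1$, the poured mass is at most $1$. Exactly $1-q(u_2)$ of it goes to $u_2$, which is then visited and recycled. The remaining excess is at most $q(u_2)$.
\end{proof}

\begin{lemma}\label{lem-recycle}
For every $t\ge0$, every node $u$ is recycled in one of the steps $t+1,\ldots,t+d$.
\end{lemma}
\begin{proof}
Let $a$ be the total mass ahead of $u$ at the end of step $t$. By Lemma~\ref{lem-excess},
\[
 a\le Q+q_{\max}-q(u)\le d-1.
\]
Call $u$ \emph{far} if the total gap ahead of it is at least $1$. While $u$ is far, a drop involves only nodes ahead of $u$ and preserves the total mass ahead of $u$. A visit decreases this mass by $1$.

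Consider the first moment, from the end of step $t$ on, at which $u$ is not far. Suppose that $j$ further visits have been made by then. The nodes ahead of $u$ have total mass $a-j$ and total gap less than $1$. Their number is therefore less than $a-j+1\le d-j$. Until $u$ is recycled, no node moves ahead of it, and each visit removes a node from ahead of it. So $u$ is recycled at the latest with the last of the next $d-j$ visits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-queue}]
Condition on $\F_t$ and follow the mass of $u$ until $u$ is next recycled. This is a martingale with boundedly many steps. It ends at $1$ if $u$ is visited and at $0$ if $u$ is dropped. So it ends with a visit with probability $w(u)\ge q(u)$. By Lemma~\ref{lem-recycle}, this visit takes place within $d$ steps. The bounds on $\val$ follow from Lemma~\ref{lem-basic} with $q\equiv(d-1)/n$.
\end{proof}

\section{A bound on the Stackelberg value for equal attack lengths}\label{app-attacker}

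\begin{proof}[Proof of Theorem~\ref{thm-attacker}]
Take a patrol without idle steps that meets the constant demand $v>0$. Put $\Lambda=d-nv$ and $p_t(u)=\Prob(X_t=u\mid\F_{t-1})$. Define
\[
 \psi(x)=\max_{0\le z\le v}(2zx-z^2),\qquad
 \Psi_t=\sum_u\psi(p_t(u)),\qquad
 G_t=\sum_{u:\,p_t(u)\le v}p_t(u)\,(v-p_t(u))^2 .
\]
We have $\psi(x)=x^2$ for $0\le x\le v$, and $\psi(x)=2vx-v^2$ for $x\ge v$. In particular, $0\le\Psi_t\le1$.

\emph{Step 1: the drift of $\Psi$.}
Fix $t\ge1$. Throughout this step, probabilities and expectations are conditional on $\F_{t-1}$. Let $N_u$ be the number of visits to $u$ in steps $t,\ldots,t+d-1$, and put $e_u=\Exp N_u-v$. Then
\begin{equation}\label{eq-slack}
 e_u\ge0,\qquad \sum_ue_u=\Lambda,\qquad p_t(u)\le v+e_u .
\end{equation}
Fix $u$, and write $p=p_t(u)$ and $p'=p_{t+d}(u)$. Let $Y$ be the indicator of $X_t=u$, and let $Z$ be the indicator that $u$ is visited in steps $t+1,\ldots,t+d-1$. From $Y+Z\le N_u$ and $YZ\le N_u-\mathbf{1}_{N_u\ge1}$ we get
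\[
 \Exp Z\le v+e_u-p,\qquad \Exp[YZ]\le e_u .
\]
The demand at time $t$ gives $\Exp[Z+p'\mid\F_t]\ge v$. As $Y$ is $\F_t$-measurable, it follows that
\[
 \Exp p'\ge p-e_u,\qquad \Exp[Yp']\ge pv-e_u .
\]
If $p\le v$, we use $z=p+(v-p)Y$ in the definition of $\psi(p')$ and obtain
\begin{align*}
 \Exp\psi(p')&\ge2p(p-e_u)+2(v-p)(pv-e_u)-pv^2-(1-p)p^2\\
 &=\psi(p)+p(v-p)^2-2ve_u .
\end{align*}
If $p>v$, the choice $z=v$ gives $\Exp\psi(p')\ge\psi(p)-2ve_u$. Summing over $u$,
\[
 \Exp[\Psi_{t+d}\mid\F_{t-1}]\ \ge\ \Psi_t+G_t-2v\Lambda .
\]

\emph{Step 2: rounding a transition distribution.}
Take expectations and sum over $t=1,1+d,1+2d,\ldots$. Since $\Psi$ is bounded, $\inf_t\Exp G_t\le2v\Lambda$.

For any $t$, round each $p=p_t(u)$ to $0$ if $p<v/2$, and to $v$ otherwise. The rounded numbers sum to a multiple of $v$, so the total rounding error is at least $\gamma$. The entries $p>v$ contribute at most $\Lambda$, by~\eqref{eq-slack}. The entries $p<v/2$ contribute at most $4G_t/v^2$. There are at most $2/v$ other entries, and by the Cauchy--Schwarz inequality they contribute at most $(G_t\sum1/p)^{1/2}\le2\sqrt{G_t}/v$. Hence, almost surely,
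\[
 \gamma\le\Lambda+4G_t/v^2+2\sqrt{G_t}/v .
\]
With $x=8\Lambda/v$, this yields $\gamma\le\frac98x+\sqrt x$. If $x\le1$, then $\gamma\le3\sqrt x$. If $x>1$, the same holds because $\gamma\le1$. Thus $\Lambda\ge v\gamma^2/72$.
\end{proof}

\section{Composing strategies for long attack lengths}\label{app-long}

\begin{lemma}\label{lem-compose}
Let $U$ be partitioned into classes $U_i$, and let $k_i,L_i$ be positive integers with $\sum_i(L_i+1)/k_i\le1$. Suppose that all attack lengths in $U_i$ are at least $k_i$. Suppose also that the restriction of $q$ to $U_i$ is feasible when these lengths are all replaced by $L_i$. Then $q$ is feasible.
\end{lemma}
\begin{proof}
Put $\nu_i=(L_i+1)/k_i$. For every $j\ge1$, class $i$ has a job whose \emph{range} is the set of steps $t$ with $\lfloor(j-1)/\nu_i\rfloor<t\le\lceil j/\nu_i\rceil$. The last step of the range is its deadline. In each step, serve an available job with the earliest deadline, if there is one.

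Suppose a deadline $b$ is missed. Let $a\le b$ be the last step that served no job with deadline at most $b$, or $a=0$ if there is no such step. The missed job and the jobs served in $(a,b]$ are $b-a+1$ jobs with ranges inside $(a,b]$. But class $i$ has at most $\nu_i(b-a)$ such jobs, and $\sum_i\nu_i\le1$. So no deadline is missed.

The interval $(t,t+k_i]$ contains the range of job $j$ of class $i$ whenever $\nu_it+1\le j\le\nu_it+L_i+1$. There are at least $L_i$ such $j$. Now run the patrols of the classes independently, advancing the $i$-th by one step whenever a job of class $i$ is served. This interleaving is deterministic and gives class $i$ at least $L_i$ of any $k_i$ consecutive steps. Hence the resulting patrol meets $q$.
\end{proof}

The interleaving can be repeated with period $\prod_ik_i$. It therefore needs only a clock and one counter per class, each with polynomially many bits.

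\begin{proof}[Proof of Theorem~\ref{thm-long}]
Use the nonempty classes $U_j=\{u\mid j^2\le d(u)<(j+1)^2\}$, where $j\ge s$, with $k_j=j^2$. Let $Q_j$ be the total demand of $U_j$. Then
\begin{equation}\label{eq-squares}
 \sum_j\frac{Q_j}{j^2}\le\Big(1+\frac2s\Big)\load(U),\qquad \sum_{j\ge s}\frac1{j^2}\le\frac1{s-1}.
\end{equation}
By Theorem~\ref{thm-queue}, we can take $L_j=\lceil Q_j\rceil+2$. Then $\sum_j(L_j+1)/j^2\le1-5/s+4/(s-1)\le1$, and Lemma~\ref{lem-compose} applies.
\end{proof}

A queue stores all its nodes, and their number can be exponential in the input size. The approximation scheme uses the following variant, which needs less memory.

\begin{lemma}\label{lem-succinct}
Let $1/\eps\ge5$ be an integer, let all attack lengths be at least $\eps^{-4}$, and let $\load(U)\le1-5\eps$. Then $q$ is met by a program whose construction time, memory and time per move are polynomial in $\|I\|$ and $1/\eps$.
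\end{lemma}
\begin{proof}
Use the same classes, with $s=\eps^{-2}$, and put $B=1/\eps+1$. List the nodes of $U_j$ type by type, and cut the list greedily into blocks of total demand at most $B$. All blocks but the last have demand above $B-1$, so there are $m_j\le\eps Q_j+1$ blocks.

The blocks take turns cyclically, and each turn lasts $B$ steps. A turn uses systematic sampling~\cite{Madow}. Lay disjoint half-open intervals of lengths $q(u)$ consecutively from $0$ in $[0,B)$, one for each node of the block. Choose $\theta$ uniformly from $\{0,1/N,\ldots,(N-1)/N\}$, where $N$ is a common denominator of the demands. In step $i$ of the turn, visit the node whose interval contains $\theta+i-1$, or idle if there is none. Each $u$ is visited with probability exactly $q(u)$. The current block and node can be computed arithmetically from the list of types.

Any $L_j=(m_j+1)B-1$ consecutive steps contain a complete fresh turn of every block. We have $L_j+1\le(1+\eps)Q_j+2B$, so by~\eqref{eq-squares}
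\[
 \sum_j\frac{L_j+1}{j^2}\le(1+\eps)(1+2\eps^2)(1-5\eps)+\frac{2\eps}{1-\eps}\le(1-3\eps)+3\eps=1 .
\]
Apply Lemma~\ref{lem-compose}.
\end{proof}

\section{The approximation scheme}\label{app-ptas}

We first prove Proposition~\ref{prop-demand}. If $\load(U)>1$, we report that $q$ is infeasible. Otherwise put $\delta=\eps^3$ and $\Gamma=\delta^{-5}$.

\subsection{Splitting the nodes}

For some integer $0\le j<\eps^{-2}$, the nodes with attack lengths in $(\Gamma^j,\Gamma^{j+1}]$ have load at most $\eps^2$. Put $D=\Gamma^j$. Call a node \emph{short} if $d(u)\le D$, \emph{long} if $d(u)>\Gamma D$, and \emph{medium} otherwise. If the long nodes have load at most $\eps^2$, reclassify them all as medium. Now the medium nodes have load at most $2\eps^2$, and the load $\lambda$ of the long nodes is either $0$ or greater than $\eps^2$.

Each short node has load at least $\eps/D$, so there are at most $D/\eps$ of them. Let $A$ consist of the short nodes and the symbol $*$, and put
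\[
 H=D/\delta^2,\qquad R=|A|H/\delta .
\]
Note that $|A|\le H\le2^{\poly(1/\eps)}$.

\subsection{The short nodes}

Call a patrol with values in $A$ \emph{good} if, for every $t$ and conditionally on $\F_t$,
\begin{itemize}
\item[(i)] each short $u$ is visited in the next $d(u)$ steps with probability at least $q(u)-2\delta$, and
\item[(ii)] the expected number of idle steps among the next $H$ is at least $(\lambda-3\delta)H$.
\end{itemize}

\begin{lemma}\label{lem-good}
If $q$ is feasible, there is a good patrol, with its natural filtration, whose transition probabilities are all multiples of $1/R$.
\end{lemma}
\begin{proof}
Take a patrol $X$ meeting $q$, and replace its visits to nodes that are not short by $*$. Put $\eta=\delta/D$ and
\[
 \iota_s=\sum_{k\ge1}\eta(1-\eta)^{k-1}\,\Prob(X_{s+k}=*).
\]
By Lemma~\ref{lem-basic}(b) and Fatou's lemma, $\liminf_t\frac1t\sum_{s<t}\iota_s\ge\lambda$. Fix $s$ with $\iota_s\ge\lambda-\delta$. The shifted patrol $Z_k=X_{s+k}$, with its natural filtration, still meets $q$ on the short nodes.

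Define a patrol $Y$ that runs $Z$ and, before each step, independently with probability $\eta$ \emph{restarts} with a fresh independent copy of $Z$. Condition on the past at time $t$. With probability at least $1-\eta D=1-\delta$, there is no restart in the next $D$ steps. So each short $u$ is visited in time with probability at least $q(u)-\delta$.

For $1\le k\le i$, step $t+i$ is the $k$-th step of a copy started after time $t$ with probability $\eta(1-\eta)^{k-1}$. Hence step $t+i$ is idle with conditional probability at least $\iota_s-(1-\eta)^i$. The expected number of idle steps among the next $H$ is therefore at least
\[
 (\lambda-\delta)H-1/\eta=(\lambda-2\delta)H .
\]

Both bounds remain true for the natural filtration of $Y$. After each history of positive probability, round every transition probability up or down to a multiple of $1/R$, keeping the sum equal to $1$. Zero probabilities stay zero, so no new history becomes possible. From any possible history, the original and the rounded patrol can be coupled so that they agree for $H$ steps with probability at least $1-H|A|/R=1-\delta$. As $D\le H$, the rounded patrol is good.
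\end{proof}

\begin{lemma}\label{lem-search}
In time $2^{\poly(H)}\poly(\|I\|)$ one can either correctly report that $q$ is infeasible, or compute a finite Markov chain that generates a good patrol.
\end{lemma}
\begin{proof}
We adapt the closed sets of characteristics from~\cite{BHKRA}. A \emph{characteristic} consists of numbers $a(u,k)$ and $b(k)$, for short $u$ and $0\le k\le H$. They are multiples of $R^{-H}$ in $[0,H]$, vanish for $k=0$, and satisfy
\[
 a(u,d(u))\ge q(u)-2\delta,\qquad b(H)\ge(\lambda-3\delta)H .
\]
A set $C$ of characteristics \emph{supports} $(a,b)$ if there are a distribution $\mu$ on $A$, with probabilities that are multiples of $1/R$, and characteristics $(a_x,b_x)\in C$ for all $x$ with $\mu(x)>0$, such that for all short $u$ and $1\le k\le H$,
\begin{equation}\label{eq-succ}
 a(u,k)=\mu(u)+\sum_{x\ne u}\mu(x)\,a_x(u,k-1),\qquad
 b(k)=\mu(*)+\sum_x\mu(x)\,b_x(k-1).
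\end{equation}
Start with all characteristics, and repeatedly delete one that the current set does not support. There are $2^{\poly(H)}$ characteristics and $2^{\poly(H)}$ candidate witnesses for each, so this takes the stated time.

Suppose that $q$ is feasible, and consider the patrol of Lemma~\ref{lem-good}. After a possible history, let $a(u,k)$ be the probability of visiting $u$ in the next $k$ steps, and let $b(k)$ be the expected number of idle steps among them. This is a characteristic. The set of all characteristics obtained in this way supports each of its members, so none of them is ever deleted. If the final set is empty, we may thus report infeasibility.

Otherwise, fix a witness for each member of the final set, and start in any member. In state $(a,b)$, draw $x$ from $\mu$, output $x$, and move to $(a_x,b_x)$. By~\eqref{eq-succ} and induction on $k$, the numbers $a(u,k)$ and $b(k)$ are the true visiting probabilities and expected idle counts from that state. So the generated patrol is good.
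\end{proof}

\subsection{The long and medium nodes}

Suppose that Lemma~\ref{lem-search} returned a good patrol. If there are long nodes, then $\lambda>\eps^2$, and so $\delta\le\eps\lambda$. For each long $u$, define
\[
 d'(u)=\lceil(1-5\eps)\lambda\,d(u)\rceil,\qquad q'(u)=(1-10\eps)q(u).
\]

\begin{lemma}\label{lem-idle}
For every long $u$ and after every history, the good patrol is idle in at least $d'(u)$ of the next $d(u)$ steps with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
These steps contain $J=\lfloor d(u)/H\rfloor\ge\delta^{-3}$ consecutive blocks of length $H$, and $JH\ge(1-\delta)d(u)$. From the idle count of each block subtract its conditional expectation at the start of the block. The results are martingale differences bounded by $H$, so their sum has variance at most $JH^2$. By~(ii) and Chebyshev's inequality, the total idle count is below $(\lambda-4\delta)JH$ with probability at most $1/(\delta^2J)\le\delta$. Finally,
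\[
 (\lambda-4\delta)JH\ge(\lambda-5\delta)d(u)\ge(1-5\eps)\lambda\,d(u),
\]
and the idle count is an integer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-demand}]
The long nodes, if there are any, satisfy $d'(u)\ge\frac34\eps^2\Gamma\ge\eps^{-4}$ and
\[
 \sum_{u\text{ long}}\frac{q'(u)}{d'(u)}\le\frac{1-10\eps}{1-5\eps}\le1-5\eps .
\]
Lemma~\ref{lem-succinct} gives a patrol that meets $q'$ on the long nodes for the attack lengths $d'$. Run it with independent randomness, advancing it only in the idle steps of the good patrol. By Lemma~\ref{lem-idle}, after every history the combined patrol visits a long $u$ within $d(u)$ steps with probability at least $q'(u)-\delta\ge(1-11\eps)q(u)$. For a short $u$, the probability is at least $q(u)-2\delta\ge(1-\eps)q(u)$. Both estimates use $q(u)\ge\eps$.

It remains to serve the medium nodes. In each step, independently of everything else, select at most one medium node, choosing $u$ with probability $q(u)/(\eps d(u))$. These probabilities sum to at most $2\eps$. If a node is selected, the defender visits it instead of making the move of the combined patrol. The combined patrol continues as if its move had been made.

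The first planned visit to a short or long node in a window is carried out with probability at least $1-2\eps$. So these nodes are protected with probability at least $(1-13\eps)q(u)$. A medium node $u$ is visited in the next $d(u)$ steps with probability at least
\[
 1-e^{-q(u)/\eps}\ge(1-e^{-1/\eps})\,q(u)\ge(1-\eps)q(u),
\]
by concavity. The program consists of the Markov chain, the program of Lemma~\ref{lem-succinct}, and a sampler that picks a medium type and then a uniformly random node of that type. The resource bounds follow from $H\le2^{\poly(1/\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ptas}]
It suffices to achieve the factor $1-14\eps$ when $1/\eps\ge20$ is an integer. Consider the strategy that visits $u$ with probability $\rho/d(u)$, independently in every step. Its value is at least $1-e^{-\rho}$. If $\rho\le2\eps$, this is at least $(1-\eps)\rho\ge(1-\eps)\val$, and we output this strategy with $V=(1-\eps)\rho$.

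Otherwise $\val\ge1-e^{-2\eps}\ge\eps$. Apply Proposition~\ref{prop-demand} to each constant demand $v\in[\eps,1]$ that is a multiple of $\eps^2$. Take the largest $v$ for which a patrol is returned. Every $v\le\val$ is feasible, so this largest $v$ is at least $\val-\eps^2\ge(1-\eps)\val$. Output its patrol with $V=(1-13\eps)v$.
\end{proof}

\section{Complexity of approximating the value}\label{app-hard}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
A pinwheel schedule is a strategy of value $1$. Conversely, let $\val\ge1-1/(4n\hat d)$, and take a patrol without idle steps that meets the constant demand $\val$. We follow the proof of the Lov\'asz local lemma~\cite{EL}.

Let $B_t$ be the event that some $u$ is not visited in steps $t+1,\ldots,t+d(u)$. Then $B_t\in\F_{t+\hat d}$ and $\Prob(B_t\mid\F_t)\le p$, where $p=1/(4\hat d)$. Let $C_t$ be the event that none of $B_0,\ldots,B_{t-1}$ occurs. We prove $\Prob(C_{t+1})\ge(1-2p)\Prob(C_t)$ by induction on $t$. Put $s=\max\{0,t-\hat d+1\}$. Then $C_s\in\F_t$, and the induction hypothesis gives $\Prob(C_t)\ge(1-2p)^{\hat d}\,\Prob(C_s)\ge\Prob(C_s)/2$. Therefore
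\[
 \Prob(B_t\cap C_t)\le\Prob(B_t\cap C_s)\le p\,\Prob(C_s)\le2p\,\Prob(C_t),
\]
as required. So every $C_t$ has positive probability, and K\H{o}nig's lemma yields a pinwheel schedule.

Deciding whether a pinwheel schedule exists is \textbf{NP}-hard even when the nodes are listed explicitly and the numbers $d(u)$ are written in unary~\cite{KLS}. (Schedules there are indexed by $\mathbb{Z}$, which is equivalent by compactness.) For $\eps=1/(4n\hat d)$, a number in $[(1-\eps)\val,\val]$ is at least $1-\eps$ exactly when a schedule exists.
\end{proof}

\section{Composing strategies in planar environments}\label{app-planar}

We use the separator lemma of Lipton and Tarjan in the following form~\cite[Lemma~2 and its proof]{LT}. Given a planar graph with nonnegative node weights and a rooted spanning tree, there are two tree paths starting at the root whose removal leaves components with at most $2/3$ of the total weight each.

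\begin{proof}[Proof of Theorem~\ref{thm-planar}]
Write $b=\bval$. It suffices to show that $\val\ge(1-3\eps)b$ whenever $1/\eps$ is a sufficiently large integer and $\Delta\le\eps^{23}d$. An \emph{excursion} is a closed walk of positive length from $\hat u$. Let $\omega$ attain $b$, and cut it into $1/\eps$ consecutive pieces with $\lfloor\eps d\rfloor$ or $\lceil\eps d\rceil$ nodes each.

\smallskip\noindent\emph{Case 1: $b\le\eps$.}
Choose a piece uniformly at random and join its ends to $\hat u$ by shortest paths. This excursion has length at most $\eps d+2\Delta\le(1+\eps)\eps d$, and it visits each target with probability at least $\eps b$. The defender performs independent copies of it. At any time, the next $d$ steps contain the rest of the current excursion and $1/\eps-2$ fresh ones. Every attack is thus detected with probability at least
\[
 1-(1-\eps b)^{1/\eps-2}\ge1-e^{-(1-2\eps)b}\ge(1-3\eps)b .
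\]

\smallskip\noindent\emph{Case 2: $b>\eps$.}
Delete a uniformly random piece of $\omega$, and join the remaining parts and $\hat u$ by at most three shortest paths. This gives an excursion $\omega'$ of length at most $d-\lfloor\eps d\rfloor+3\Delta\le(1-\eps/2)d$. It visits each target with probability at least $(1-\eps)b$.

\emph{Regions.}
Let the weight of a node be the expected number of steps of $\omega'$ with an endpoint at that node. The total weight is at most $2d$. Put $K=\eps^{-7}$, and fix a breadth-first search tree rooted at $\hat u$. We grow a subtree $B$ of it, starting with one edge at $\hat u$.

In each round, consider the components of the graph without the nodes of $B$ that have weight above $d/K$. There are fewer than $2K$ of them. For each, apply the separator lemma to the whole graph, with the weights outside that component set to $0$, and add the two paths to $B$. After $O(\log K)$ rounds, all components have weight at most $d/K$. The number of edges of $B$ is then $|B|=O(K^2\Delta)$.

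Merge components as long as the merged weight is at most $d/K$. At most one of the resulting \emph{regions} $R_1,\ldots,R_m$ has weight at most $d/(2K)$, so $m\le4K+1$. If $B$ contains all nodes, we use one empty region.

\emph{An excursion for each region.}
Let $L_i$ be the number of steps of $\omega'$ with an endpoint in $R_i$. Then $\Exp L_i\le d/K$. No edge joins distinct regions, so $\sum_iL_i\le(1-\eps/2)d$. The $L_i$ steps form subwalks that start and end in $B$. Hence, in the multigraph of these steps, all nodes of odd degree lie in $B$. Since $B$ is a tree, we can add each of its edges once or twice so that all degrees become even. The resulting multigraph is connected. Its Euler tour is an excursion of length at most $L_i+2|B|$ that visits all of $B$ and all nodes of $R_i$ that lie on $\omega'$.

Put $\tau=\eps^5d$. Let $\omega_i$ be this excursion if $L_i\le\tau$, and a tour of $B$ alone otherwise. By Markov's inequality, $\Prob(L_i>\tau)\le\eps^2$. So $\omega_i$ visits each target in $R_i\cup B$ with probability at least $(1-\eps)b-\eps^2$. Its length is at most $L_i'+2|B|$, where $L_i'=L_i\mathbf{1}_{L_i\le\tau}$.

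\emph{The strategy.}
The defender performs $\omega_1,\ldots,\omega_m$ cyclically, using a fresh independent copy of $\omega'$ for every excursion. At any time, the rest of the current excursion and the next $m$ excursions take at most
\[
 \tau+2(m+1)|B|+\sum_iL_i'
\]
steps. Here the $L_i'\in[0,\tau]$ are independent of each other and of the past. The first two terms are $\eps^5d+O(K^3\Delta)=O(\eps^2d)$, which is at most $\eps d/4$ for small $\eps$. The sum has mean at most $(1-\eps/2)d$ and variance at most $\tau d$. By Chebyshev's inequality, it exceeds $(1-\eps/4)d$ with probability at most $16\eps^3\le\eps^2$.

So, except with probability $\eps^2$, the next $d$ steps contain a complete fresh excursion for every region. After every history, every attack is therefore detected with probability at least $(1-\eps)b-2\eps^2\ge(1-3\eps)b$.
\end{proof}

\end{document}
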